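\documentclass{article}
\usepackage{amsmath,amssymb}

\def\qed{\hfill$\square$}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Smoothness of the density for the stochastic wave equation without ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonlinear stochastic wave equation in dimension $d=1,2,3$, with smooth coefficients and a spatially homogeneous Gaussian noise that is white in time. The diffusion coefficient may change sign and may vanish on intervals. For constant initial data, we prove that $u(t,x)$ is either deterministic or has a density in the Schwartz class, and we identify the time at which the transition occurs. If $d=2,3$, the joint law at any finite set of space-time points after that time has a Schwartz density as well. For general data, $u(t,x)$ has a Schwartz density as soon as the diffusion coefficient is nonzero at one point of the initial sphere of the light cone. The spectral measure is only required to satisfy Dalang's condition and not to be carried by a pluripolar set. The latter holds whenever it is not purely singular.
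\end{abstract}

\section{Introduction}

This paper deals with the law of the solution to the stochastic wave equation
\begin{equation}\label{swe}
\Big(\frac{\partial^2}{\partial t^2}-\Delta\Big)u(t,x)=\sigma(u(t,x))\dot W(t,x)+b(u(t,x)),
\end{equation}
for $t\in[0,T]$, $x\in\R^d$ and $d\in\{1,2,3\}$, with initial position $u_0$ and initial velocity $v_0$. The noise $\dot W$ is Gaussian, white in time and homogeneous in space, with spectral measure $\mu$. The functions $\sigma$ and $b$ are $\mathcal C^\infty$, and their derivatives of order at least one are bounded. The equation is understood in the mild form
\begin{align}
u(t,x)=w(t,x)&+\int_0^t\int_{\R^d}\Gamma(t-s,x-y)\sigma(u(s,y))W(ds,dy)\nonumber\\
&+\int_0^t\int_{\R^d}b(u(s,y))\Gamma(t-s,x-dy)ds,\label{mild}
\end{align}
where $\Gamma$ is the fundamental solution and $w(t)=\partial_t(\Gamma(t)*u_0)+\Gamma(t)*v_0$.\\

Nualart and Quer-Sardanyons \cite[Theorem 6.2]{NQ} proved that $u(t,x)$ has a smooth density if $u_0=v_0=0$ and
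\begin{equation}\label{ell}
|\sigma(z)|\geq c>0\quad\text{for all }z\in\R .
\end{equation}
Their theorem, which builds on \cite{MS,mms,qs2}, covers a class of operators whose main examples are the heat and wave operators.

For the heat equation, (\ref{ell}) has since been removed in several settings: see Mueller and Nualart \cite{MN}, Chen, Hu and Nualart \cite{CHN}, and Chen and Huang \cite{CH}. In the last two papers a smooth density is shown to exist exactly after the first time at which $\sigma$ is nonzero along the deterministic solution. These proofs rest on the positivity of the linearised heat flow. The linearised wave flow has no such property.

For the wave equation with $d=1$ and space-time white noise, sufficient conditions weaker than (\ref{ell}) go back to Carmona and Nualart \cite{CN}. For $d=2,3$, the closest results we know are those of E.~Nualart \cite{EN} and of Hu, Huang, Nualart and Sun \cite{HHNS}. Under additional regularity hypotheses, they give a smooth density on the open set $\{\sigma\neq0\}$, and on $\{\sigma\ne0\}^k$ for $k$ points at a common time. They give no information at the zeros of $\sigma$. Existence of densities without (\ref{ell}) is studied in \cite{SS}, and in \cite{BNQZ} for $\sigma(z)=z$.\\

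We remove (\ref{ell}) for the wave equation. The result, Theorem \ref{main}, has two parts.

First, for general initial data, $u(t,x)$ has a Schwartz density if $\sigma(u_0(y))\neq0$ for a single $y$ with $|y-x|=t$.

Secondly, let $u_0$ and $v_0$ be constant, as they are in \cite{NQ}. Let $\bar u$ solve $\bar u''=b(\bar u)$ with $\bar u(0)=u_0$ and $\bar u'(0)=v_0$, and set
\begin{equation}\label{t0}
t_0=\inf\{t\geq0:\sigma(\bar u(t))\neq0\}.
\end{equation}
Then $u(t,x)$ is deterministic for $t\leq t_0$ and has a Schwartz density for $t>t_0$. Nothing is assumed about the zeros of $\sigma$. In particular, for the wave equation with vanishing data, (\ref{ell}) can be replaced by $\sigma(0)\neq0$. Both parts extend to joint laws at several space-time points.

On the noise we impose Dalang's condition, with no strengthening, and a mild condition (Hypothesis B) that excludes only some purely singular spectral measures. The latter is not required in \cite{NQ}, but our theorem is false without it. Remark \ref{remB} explains this and states the case that we leave open.\\

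The usual lower bound for the Malliavin derivative uses the noise just before time $t$. This fails here, since $\sigma(u)$ may vanish near $(t,x)$ with positive probability. We perturb the noise instead at the moment when the solution becomes random, and in a thin layer at the boundary of the light cone. Such a perturbation travels almost as a free wave. This is a stochastic analogue of the exponentially growing solutions of inverse problems \cite{SU}.

Two difficulties have to be overcome. For rough noise, our bound on the probability that a single wave is destroyed is too weak, so we send waves from many directions and estimate a product of their errors. For smooth noise, the Cameron--Martin space may contain no localised functions, so we build the layer from polynomials of low degree.\\

Section \ref{prel} contains the hypotheses and the known results that we use. The product estimate is proved in Section \ref{lin}. Section \ref{poly} constructs the perturbations, and Section \ref{onset} selects the time interval on which they act. The main theorem is stated and proved in Section \ref{smooth}. The letters $c$ and $C$ denote positive constants that may change from line to line, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $B(x,r)$ is a closed ball.

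\section{Preliminaries}\label{prel}

Write $\cF\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)dx$. The spatial covariance of $W$ is a non-negative, non-negative definite tempered measure $\Lambda$. Its spectral measure $\mu$ is defined by $\int\varphi\,d\Lambda=\int\cF\varphi\,d\mu$ for $\varphi\in\mathcal S(\R^d)$. Let $\cH$ be the real Hilbert space obtained by completing $\mathcal S(\R^d)$ for
$$\langle\varphi,\psi\rangle_\cH=\iint\varphi(y+x)\psi(y)\,dy\,\Lambda(dx)=\int\cF\varphi\,\overline{\cF\psi}\,d\mu .$$
Then $W$ is an isonormal process over $\cH_T=L^2([0,T];\cH)$. We make two assumptions on $\mu$.\\

\noindent{\bf Hypothesis A} (Dalang's condition). $\int_{\R^d}(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.\\

\noindent{\bf Hypothesis B}. The measure $\mu$ is not carried by a pluripolar set. That is, no plurisubharmonic function $U\not\equiv-\infty$ on $\mathbb C^d$ equals $-\infty$ at $\mu$-almost every point of $\R^d$.

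\begin{example}\rm
A pluripolar set meets $\R^d$ in a Lebesgue null set. Indeed, polar subsets of $\R$ have zero length, and the general case follows by induction and Fubini's theorem. So Hypothesis B holds whenever $\mu$ has a nonzero absolutely continuous part. This includes white noise, the Riesz, Bessel and fractional kernels, and every nonzero integrable covariance, however smooth. If $d=1$, it only excludes measures carried by a set of zero logarithmic capacity.
\end{example}

The measure $\Gamma(t)$ is non-negative and symmetric, has mass $t$, and is carried by $B(0,t)$. Since $\cF\Gamma(t)(\xi)=\sin(t|\xi|)/|\xi|$, Hypothesis A gives $\sup_{t\le T}\|\Gamma(t)\|_\cH<\infty$. The same formula shows that
\begin{equation}\label{lap}
\int e^{\zeta\cdot y}\,\Gamma(t,dy)=\frac{\sinh(tz)}{z},\qquad
\int f(\theta\cdot y)\,\Gamma(t,dy)=\frac12\int_{-t}^tf(r)dr,
\end{equation}
for $\zeta\in\mathbb C^d$, $z^2=\sum_j\zeta_j^2$, unit vectors $\theta$ and bounded Borel functions $f$.

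A finite measure $\nu\geq0$ with $\cF\nu\in L^2(\mu)$ belongs to $\cH$. For a measurable random field $X$ on $\R^d$ and $p\geq2$,
\begin{equation}\label{mult}
\big\|\,\|X\nu\|_\cH\big\|_p\leq\|\nu\|_\cH\,\sup_y\|X(y)\|_p .
\end{equation}
This follows by mollification from $\Lambda\geq0$, Minkowski's inequality and Fatou's lemma; see \cite[Section 3]{NQ}, whose stochastic integral we use. We denote by $\mathcal P$ the class of predictable fields on $[0,T]\times\R^d$ that are bounded in every $L^p(\Omega)$. Integrals depending on $(t,x)$ are always taken in predictable versions.

From now on, $\sigma$ and $b$ are as in the Introduction, $u_0$ is bounded and $\mathcal C^1$ with bounded gradient, and $v_0$ is bounded and continuous. Then $w$ is bounded and continuous, and $|w(t,x)-u_0(x)|\leq Ct$. Set
\begin{align*}
\mathcal KV(t,x)=&\int_0^t\int_{\R^d}\Gamma(t-s,x-y)\sigma'(u(s,y))V(s,y)W(ds,dy)\\
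&+\int_0^t\int_{\R^d}b'(u(s,y))V(s,y)\Gamma(t-s,x-dy)ds .
\end{align*}
The next result is \cite[Theorem 4.3]{DQ} together with \cite[Propositions 5.1 and 6.1]{NQ}. See \cite[Section 3]{Q} for the present setting.

\begin{proposition}\label{known}
Under Hypothesis A, Equation (\ref{mild}) has a unique solution $u\in\mathcal P$. Each $u(t,x)$ belongs to $\mathbb D^\infty$, the field $\|Du\|_{\cH_T}$ is bounded in every $L^p(\Omega)$, and
$$Du(t,x)={\bf 1}_{[0,t]}(\cdot)\,\sigma(u(\cdot,*))\Gamma(t-\cdot,x-*)+\mathcal K(Du)(t,x).$$
\end{proposition}

We also use the following criterion \cite[Proposition 2.1.5]{N}. Let $F_1,\dots,F_k\in\mathbb D^\infty$ and $\gamma_F=(\langle DF_i,DF_j\rangle_{\cH_T})_{i,j}$. If $(\det\gamma_F)^{-1}$ has all moments, then $F=(F_1,\dots,F_k)$ has a density in $\mathcal S(\R^k)$.

\section{The linearised equation}\label{lin}

In this section only Hypothesis A is assumed. Fix an interval $I=[s_0,s_0+\delta]\subset[0,T]$ with $\delta>0$. No constant below depends on $I$. For $X\in\mathcal P$, set
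$$Z[X](t,x)=\frac1\delta\int_{I\cap[0,t]}\int_{\R^d}X(s,y)\Gamma(t-s,x-dy)ds .$$

\begin{lemma}\label{basic}
The equation $V=Z[X]+\mathcal KV$ has a unique solution $V[X]\in\mathcal P$. It is linear in $X$ and vanishes for $t\leq s_0$. For $t>s_0$ and $p\geq2$,
\begin{equation}\label{mom}
\|V[X](t,x)\|_p\leq Ce^{Cp}\sup_{I\times B(x,t-s_0)}\|X(s,y)\|_p .
\end{equation}
If $|X|\leq1$ on $I\times B(x,t-s_0)$, then for all $a\geq C$,
\begin{equation}\label{tail}
P(|V[X](t,x)|>e^a)\leq e^{-ca^2}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Burkholder's inequality, with constant $2\sqrt p$, and (\ref{mult}) give
\begin{equation}\label{bdg}
\|\mathcal KV(t,x)\|_p^2\leq Cp\int_0^t\sup_{r\le s,\ y\in B(x,t-r)}\|V(r,y)\|_p^2\,ds .
\end{equation}
Picard iteration gives the solution. Gronwall's lemma in the backward cone of $(t,x)$ gives uniqueness and (\ref{mom}). For (\ref{tail}), use Chebyshev's inequality with $p$ a small multiple of $a$. \qed\\

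We next study the kernel $\Gamma$ with an exponential weight. For $\lambda\geq1$ and a unit vector $\theta$, define
\begin{align*}
\Gamma_{\lambda,\theta}(r,dy)&=e^{\lambda(\theta\cdot y-r)}\Gamma(r,dy),\\
g_{\lambda,\theta}(r,\xi)&=\frac1{\sqrt{\lambda^2+|\xi|^2}}\exp\Big(-\frac{\lambda r\,(|\xi|^2-(\theta\cdot\xi)^2)}{4(\lambda^2+|\xi|^2)}\Big).
\end{align*}

\begin{lemma}\label{fourier}
The mass of $\Gamma_{\lambda,\theta}(r)$ is at most $1/(2\lambda)$, and $|\cF\Gamma_{\lambda,\theta}(r)(\xi)|\leq3g_{\lambda,\theta}(r,\xi)$.
\end{lemma}

\noindent{\it Proof.} By (\ref{lap}), the Fourier transform equals $e^{-\lambda r}\sinh(rz)/z$, where $z=\alpha+i\alpha'$, $\alpha\geq0$ and $z^2=\lambda^2-|\xi|^2-2i\lambda\,\theta\cdot\xi$. Taking $\xi=0$ gives the first claim. The real and imaginary parts of $z^2$ yield
$$(\lambda^2-\alpha^2)(\lambda^2+\alpha'^2)=\lambda^2(|\xi|^2-(\theta\cdot\xi)^2).$$
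Hence $\alpha\leq\lambda$, so that $\alpha'^2=|\xi|^2-\lambda^2+\alpha^2\leq|\xi|^2$ and
\begin{equation}\label{gap}
\lambda-\alpha\geq\frac{\lambda(|\xi|^2-(\theta\cdot\xi)^2)}{2(\lambda^2+|\xi|^2)} .
\end{equation}
Let $a=\max(\lambda-\alpha,|z|)$. The modulus of the Fourier transform is at most
$$e^{-(\lambda-\alpha)r}\min(r,|z|^{-1})\leq a^{-1}e^{-(\lambda-\alpha)r/2}.$$
Since $\lambda\leq2a$ and $|\xi|^2\leq\lambda^2+|z|^2$, we have $\lambda^2+|\xi|^2\leq9a^2$. We conclude by (\ref{gap}). \qed\\

For a finite set $J$ of unit vectors, put
$$\Theta_{\lambda,J}(r)=\int_{\R^d}\Big(\sum_{\theta\in J}g_{\lambda,\theta}(r,\xi)\Big)^2\mu(d\xi).$$
This quantity is non-increasing in $r$ and non-decreasing in $J$.

\begin{lemma}\label{sums}
Let $\lambda\geq1$ and $r\in[0,T]$. If $d=1$, then $\Theta_{\lambda,\{\theta\}}(r)\leq C/\lambda$. If $d\geq2$ and $J$ consists of $M$ equally spaced points on a fixed arc of a great circle, then
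$$\Theta_{\lambda,J}(r)\leq C\Big(1+\frac{M^2}{1+\lambda r}\Big),\qquad
\sum_{\theta\in J}\Theta_{\lambda,\{\theta\}}(r)\leq C\Big(1+\frac{M}{\sqrt{1+\lambda r}}\Big),$$
where $C$ may depend on the length of the arc.
\end{lemma}

\noindent{\it Proof.} If $d=1$, Parseval's identity gives
$$\int\frac{\mu(d\xi)}{\lambda^2+\xi^2}=\frac1{2\lambda}\int e^{-\lambda|x|}\Lambda(dx)\leq\frac C\lambda .$$
Let $d\geq2$ and fix $\xi$. Let $\varphi_1,\dots,\varphi_M$ be the polar angles of the points of $J$ in the plane of the circle, and $\varphi$ that of the projection of $\xi$ on this plane. For the $l$-th point $\theta$ of $J$ we have $|\xi|^2-(\theta\cdot\xi)^2\geq|\xi|^2\sin^2(\varphi_l-\varphi)$. Set $a=\lambda r|\xi|^2/(4(\lambda^2+|\xi|^2))$. Comparison with an integral gives
$$\sum_{l=1}^Me^{-a\sin^2(\varphi_l-\varphi)}\leq C\big(1+M(1+a)^{-1/2}\big).$$
Therefore
$$\Big(\sum_{\theta}g_{\lambda,\theta}\Big)^2\leq C\,\frac{1+M^2(1+a)^{-1}}{\lambda^2+|\xi|^2},\qquad
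\sum_\theta g_{\lambda,\theta}^2\leq C\,\frac{1+M(1+a)^{-1/2}}{\lambda^2+|\xi|^2}.$$
Moreover,
$$(\lambda^2+|\xi|^2)(1+a)=\lambda^2+(1+\lambda r/4)|\xi|^2\geq c(1+\lambda r)(1+|\xi|^2).$$
Both bounds now follow from Hypothesis A. \qed\\

The next proposition is the key estimate. It compares $V$ with the free wave $Z$ in many directions at once, and it needs no independence between them.

\begin{proposition}\label{product}
There is $c_*>0$, depending only on $\|\sigma'\|_\infty$ and $\|b'\|_\infty$, with the following property. Let $z_*=(t_*,x_*)$ with $s_0<t_*\leq T$, let $\lambda\geq1$, and let $J$ be a set of $M$ unit vectors. For $\theta\in J$, let $X_\theta$ be a deterministic Borel function such that
$$|X_\theta(y)|\leq e^{-\lambda(t_*-s_0-\theta\cdot(y-x_*))},\qquad y\in B(x_*,t_*-s_0).$$
Suppose that $q\geq2$, $L>0$ and $\kappa\in(0,1]$ satisfy
\begin{equation}\label{small}
\int_0^Te^{-Lr}\Big(q\,\Theta_{\lambda,J}(r)+\frac M\lambda\Big)dr\leq c_*\kappa^2 .
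\end{equation}
Then $2\lambda|Z[X_\theta](z_*)|\leq1$ for each $\theta$, and
$$E\prod_{\theta\in J}\big|2\lambda\,(V[X_\theta]-Z[X_\theta])(z_*)\big|^q\leq\big(2\kappa^{2M}e^{LT}\big)^{q/2}.$$
\end{proposition}

\noindent{\it Proof.} By (\ref{mom}), only the values of $X_\theta$ on the ball matter, and we take $X_\theta=0$ outside it. Then $V[X_\theta]$ vanishes outside a bounded set. Put
$$\Phi_\theta(t,x)=\frac1{2\lambda}e^{\lambda(t-t_*+\theta\cdot(x-x_*))},\qquad v_\theta=V[X_\theta]/\Phi_\theta\in\mathcal P .$$
By (\ref{lap}), $|Z[X_\theta]|\leq\Phi_\theta$ everywhere, which proves the first claim.

For $z=(t,x)$ and $r\leq t$, let $\nu_{\theta,z}(r)$ be the translate of $\Gamma_{\lambda,\theta}(t-r)$ by $x$. For $0\leq s\leq t$, define the continuous semimartingale
\begin{align*}
U_{\theta,z}(s)=&\int_0^s\int_{\R^d}\nu_{\theta,z}(r,y)\sigma'(u(r,y))v_\theta(r,y)W(dr,dy)\\
&+\int_0^s\int_{\R^d}b'(u(r,y))v_\theta(r,y)\nu_{\theta,z}(r,dy)dr,
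\end{align*}
and set $Y_{\theta,z}=(\kappa^2+U_{\theta,z}^2)^{1/2}$. The equation for $V[X_\theta]$ says that
$$U_{\theta,z}(t)=(V[X_\theta]-Z[X_\theta])(z)/\Phi_\theta(z).$$
In particular,
\begin{equation}\label{vY}
v_\theta(r,y)^2\leq2\kappa^{-2}\,Y_{\theta,(r,y)}(r)^2 .
\end{equation}
Let
$$\psi(s)=\sup\Big(E\prod_{\theta\in J}Y_{\theta,z_\theta}(s)^q\Big)^{2/q},$$
where the supremum is over all families $(z_\theta)_{\theta\in J}$ of points of $[s,T]\times\R^d$. The function $\psi$ is bounded, because $v_\theta\in\mathcal P$.

Fix $s$ and such a family, drop $z_\theta$ from the notation, and put $\Pi(r)=\prod_\theta Y_\theta(r)^q$ for $r\leq s$. All moments are finite, so It\^o's formula shows that $E\Pi$ is absolutely continuous, with
\begin{align}
\frac d{dr}E\Pi\leq{}&\frac{q^2}2E\Big[\Pi\,\Big\|\sum_\theta\frac{U_\theta}{Y_\theta^2}\,\sigma'(u)v_\theta\nu_\theta\Big\|_\cH^2\Big]
+\frac q2\sum_\theta E\Big[\frac{\Pi}{Y_\theta^2}\,\|\sigma'(u)v_\theta\nu_\theta\|_\cH^2\Big]\nonumber\\
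&+q\sum_\theta E\Big[\frac\Pi{Y_\theta}\int|b'(u)v_\theta|\,d\nu_\theta\Big].\label{ito}
\end{align}
Given $\theta$ and $y$, let $\Pi'$ be the product at time $r$ for the family in which $z_\theta$ is replaced by $(r,y)$. By (\ref{vY}) and H\"older's inequality,
\begin{equation}\label{swap}
E\Big[\Pi\,\frac{v_\theta(r,y)^2}{Y_\theta^2}\Big]\leq\frac2{\kappa^2}E\big[\Pi^{1-2/q}\,\Pi'^{\,2/q}\big]\leq\frac2{\kappa^2}(E\Pi)^{1-2/q}\psi(r).
\end{equation}
The right-hand side also bounds $E[\Pi|v_\theta(r,y)|/Y_\theta]$, by the Cauchy--Schwarz inequality and $(E\Pi)^{2/q}\leq\psi(r)$.

A sum $\sum_\theta f_\theta\nu_\theta$ equals $f\sum_\theta\nu_\theta$, where $f(y)$ is a convex combination of the $f_\theta(y)$ with deterministic weights. Thus (\ref{mult}) gives
$$E\Big\|\sum_\theta f_\theta\nu_\theta\Big\|_\cH^2\leq\Big\|\sum_\theta\nu_\theta\Big\|_\cH^2\,\sup_{\theta,y}Ef_\theta(y)^2 .$$
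We use this for the first term of (\ref{ito}) and (\ref{mult}) for the second, in both cases absorbing $\Pi^{1/2}$ into the random field. By Lemma \ref{fourier} and the monotonicity of $g_{\lambda,\theta}$ in time, both $\|\sum_\theta\nu_\theta(r)\|_\cH^2$ and $\sum_\theta\|\nu_\theta(r)\|_\cH^2$ are at most $9\Theta_{\lambda,J}(s-r)$, and each $\nu_\theta(r)$ has mass at most $1/(2\lambda)$. So (\ref{ito}) and (\ref{swap}) imply
$$\frac d{dr}(E\Pi)^{2/q}\leq\frac{C_*}{\kappa^2}\Big(q\,\Theta_{\lambda,J}(s-r)+\frac M\lambda\Big)\psi(r),$$
with $C_*$ depending only on $\|\sigma'\|_\infty$ and $\|b'\|_\infty$.

Set $c_*=1/(2C_*)$ and $\psi^*=\sup_se^{-Ls}\psi(s)$. Since $\Pi(0)=\kappa^{qM}$, integration over $[0,s]$ and (\ref{small}) give $\psi^*\leq\kappa^{2M}+\psi^*/2$. Hence $\psi(t_*)\leq2\kappa^{2M}e^{LT}$, and it remains to take $z_\theta=z_*$ for all $\theta$. \qed

\section{Polynomial perturbations of the noise}\label{poly}

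Here we use Hypothesis B to approximate polynomials by Cameron--Martin functions at a controlled cost. For a polynomial $Q$, let $[Q]$ be the sum of the moduli of its coefficients. The first lemma follows a classical pattern of pluripotential theory (compare \cite{Si}).

\begin{lemma}\label{remez}
Under Hypothesis B there are constants $R$ and $C$ such that, for every $n\geq1$ and every complex polynomial $Q$ of degree at most $n$,
$$[Q]\leq C^n\|Q\|_{L^2(B(0,R),\mu)} .$$
\end{lemma}

\noindent{\it Proof.} Suppose not. Then for each $j\geq1$ there are $n_j\geq1$ and $Q_j$ of degree at most $n_j$ with $[Q_j]=1$ and $\|Q_j\|_{L^2(B(0,j),\mu)}\leq e^{-4^jn_j}$. The functions $U_j=n_j^{-1}\log|Q_j|$ are plurisubharmonic and satisfy $U_j(z)\leq\log^+|z|$. By Mahler's inequality \cite{Ma}, the mean of $\log|Q_j|$ over the unit torus is at least $\log[Q_j]-dn_j\log2$. Therefore $U=\sum_j2^{-j}U_j$ is plurisubharmonic and not identically $-\infty$.

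On the other hand, $\sum_j\int_{B(0,j)}e^{4^jn_j}|Q_j|^2d\mu<\infty$. So, for $\mu$-almost every $\xi$, we have $U_j(\xi)\leq-4^j/2$ for all large $j$, and $U(\xi)=-\infty$. This contradicts Hypothesis B. \qed

\begin{lemma}\label{cm}
Assume Hypothesis B and fix $R_0\geq1$. For all large $n$ and every real polynomial $G$ of degree at most $n$ with $[G]\leq7^n$, there are $h\in\cH$ and a bounded continuous function $\phi$ such that
$$\|h\|_\cH\leq n^{2n},\qquad\sup_{B(0,R_0)}|\phi-G|\leq e^{-n},$$
and $\langle\nu,h\rangle_\cH=\int\phi\,d\nu$ for every finite signed measure $\nu\in\cH$.
\end{lemma}

\noindent{\it Proof.} On polynomials $Q$ of degree at most $2n$, consider the functional $\mathcal L(Q)=(Q(i\partial)G)(0)$. It satisfies $|\mathcal L(Q)|\leq n!\,[G][Q]$. By Lemma \ref{remez} and the Riesz theorem, $\mathcal L(Q)=\int Qg\,d\mu$ for some $g$ that vanishes outside $B(0,R)$ and has $\|g\|_{L^2(\mu)}\leq C^nn!$. Set
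$$\phi(y)={\rm Re}\int e^{-i\xi\cdot y}g(\xi)\mu(d\xi),$$
and let $h\in\cH$ represent the functional $\nu\mapsto{\rm Re}\int\cF\nu\,g\,d\mu$. Then $\|h\|_\cH\leq C^nn!$, and the last claim is Fubini's theorem.

Applied to $\sum_{l\leq2n}(-i\xi\cdot y)^l/l!$, the functional $\mathcal L$ gives $G(y)$. Hence, for $|y|\leq R_0$,
$$|\phi(y)-G(y)|\leq\frac{(RR_0)^{2n+1}}{(2n+1)!}\,\mu(B(0,R))^{1/2}\,C^nn!\leq(C/n)^n ,$$
which is at most $e^{-n}$ for large $n$. \qed\\

The last lemma of this section is due to Newman and Rivlin \cite{NR}. The short proof is the one in \cite{SV}.

\begin{lemma}\label{cheb}
For integers $N,n\geq1$ there is a real polynomial $Q_{N,n}$ in one variable, of degree at most $n$, such that $[Q_{N,n}]\leq3^n$ and, for $x\in[-1,1]$,
$$|Q_{N,n}(x)|\leq1,\qquad|Q_{N,n}(x)-x^N|\leq2e^{-n^2/(2N)} .$$
\end{lemma}

\noindent{\it Proof.} Let $S_N$ be a sum of $N$ independent symmetric signs, and let $T_l$ be the Chebyshev polynomials, for which $[T_l]\leq3^l$. From $\cos^N\varphi=E\cos(S_N\varphi)$ we get $x^N=E\,T_{|S_N|}(x)$. Take $Q_{N,n}=E[T_{|S_N|}{\bf 1}_{\{|S_N|\leq n\}}]$ and apply Hoeffding's inequality. \qed

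\section{The onset of randomness}\label{onset}

We now find a short time interval on which $\sigma(u)$, suitably normalised, is almost deterministic. For constant data, $\bar u$ solves (\ref{mild}) up to the time $t_0$ of (\ref{t0}). By uniqueness,
\begin{equation}\label{det}
u(t,x)=\bar u(t)\quad\text{a.s., for }t\leq t_0 .
\end{equation}
We distinguish two situations, and in each we define a time $s_*$ and a continuous function $\beta$ with $|\beta|\leq1$.
\begin{itemize}
\item[(I)] The data are general. Here $s_*=0$ and $\beta=\sigma(u_0)/(1+\|\sigma(u_0)\|_\infty)$.
\item[(II)] The data are constant, $\sigma(u_0)=0$ and $t_0<T$. Here $s_*=t_0$ and $\beta\equiv1$.
\end{itemize}

\begin{proposition}\label{window}
Assume Hypothesis A, and (I) or (II). For all small $\rho>0$ there are numbers $s_0=s_0(\rho)$ and $\eta=\eta(\rho)$ such that $s_0\to s_*$ as $\rho\to0$, $|\eta|\geq\rho^8$ and, for every $p\geq2$,
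$$\sup_{s\in[s_0,s_0+\rho^{16}]}\ \sup_{y\in\R^d}\ \|\eta^{-1}\sigma(u(s,y))-\beta(y)\|_p\leq C_p\,\rho .$$
\end{proposition}

\noindent{\it Proof.} In case (I), take $s_0=0$ and $\eta=1+\|\sigma(u_0)\|_\infty$. By (\ref{mild}) and (\ref{mult}), $\|u(s,y)-u_0(y)\|_p\leq C_p\sqrt s$, which is enough.

In case (II), $\sigma(\bar u)$ vanishes on $[0,t_0]$. Let $s_0$ be the first time at which $|\sigma(\bar u)|=\rho^8$, and let $\eta=\sigma(\bar u(s_0))$. By the definition of $t_0$, this time exists for small $\rho$ and decreases to $t_0$. Fix $s\in[s_0,s_0+\rho^{16}]$ and put $\tau=s-t_0$. Then $|\sigma(\bar u(s))-\eta|\leq C\rho^{16}$, and $|\sigma(\bar u)|\leq2\rho^8$ on $[t_0,s]$.

Subtract the equation for $\bar u$ from (\ref{mild}), and write $\sigma(u)=\sigma(\bar u)+(\sigma(u)-\sigma(\bar u))$. Estimating as in (\ref{bdg}) and using Gronwall's lemma, we get $\|u(s,y)-\bar u(s)\|_p\leq C_p\rho^8\sqrt\tau$. Taylor's formula then gives
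$$\|\sigma(u(s,y))-\eta\|_p\leq C_p\big(\rho^8\sqrt\tau\,|\sigma'(\bar u(s))|+\rho^{16}\big).$$
It remains to show that $\sqrt\tau\,|\sigma'(\bar u(s))|\leq C\rho$. This is clear if $\tau\leq\rho^2$.

Let $\tau>\rho^2$. The numbers $\bar u'(t_0)$ and $\bar u''(t_0)$ are not both zero, since otherwise $\bar u$ would be constant and $t_0$ infinite. As $\tau$ is small, $|\bar u(s)-\bar u(t_0)|\geq c\tau^2\geq c\rho^4$. Thus $|\sigma|\leq2\rho^8$ on an interval of length $c\rho^4$ with endpoint $\bar u(s)$. Since $\sigma''$ is bounded, this forces $|\sigma'(\bar u(s))|\leq C\rho^4$. \qed

\section{Smoothness of the density}\label{smooth}

Let $z_i=(t_i,x_i)\in(0,T]\times\R^d$ for $i=1,\dots,k$. We say that these points are {\it separated} by the unit vectors $e_1,\dots,e_k$ if
\begin{equation}\label{sep}
t_j+e_j\cdot x_j>t_i+e_j\cdot x_i\quad\text{whenever }i>j .
\end{equation}
For $k=1$ the condition is empty. For $d=2,3$ it is no restriction on distinct points: the numbers $t_i+e\cdot x_i$ are distinct for almost every unit vector $e$, so after renumbering we may take $e_1=\dots=e_k=e$. For $d=1$ it holds after renumbering if the numbers $t_i+x_i$ are distinct, for instance for distinct points at a common time.

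We can now give the main result.

\begin{theorem}\label{main}
Let $d\in\{1,2,3\}$ and assume Hypotheses A and B. Let $\sigma$ and $b$ be $\mathcal C^\infty$ functions whose derivatives of order at least one are bounded, and let $u_0,v_0$ be as in Section \ref{prel}. Let $z_1,\dots,z_k$ be separated by $e_1,\dots,e_k$, and set $F=(u(z_1),\dots,u(z_k))$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\sigma(u_0(x_j+t_je_j))\neq0$ for $j=1,\dots,k$;
\item[(b)] $u_0$ and $v_0$ are constant, and $t_j>t_0$ for $j=1,\dots,k$.
\end{itemize}
Then $(\det\gamma_F)^{-1}$ has moments of all orders, and $F$ has a density in $\mathcal S(\R^k)$.

Conversely, if $u_0$ and $v_0$ are constant and $t_j\leq t_0$ for some $j$, then $u(z_j)$ is deterministic and $F$ has no density.
\end{theorem}

\noindent{\it Proof.} The converse is (\ref{det}). If (b) holds and $\sigma(u_0)\neq0$, then (a) holds. So we are in situation (I) or (II), with $t_j>s_*$ and $\beta(x_j+(t_j-s_*)e_j)\neq0$ for all $j$.\\

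{\it Step 1: parameters.} Let $m$ be a large integer, and set
$$n=m^{19},\qquad N=m^{30},\qquad\rho=n^{-n}.$$
Call an event depending on $m$ {\it negligible} if its probability is $O(\rho^p)$ for every $p$. Since $\log(1/\rho)=19m^{19}\log m$, a bound $\exp(-cm^{39/2})$ suffices. The estimates below are uniform over $O(m^{10})$ choices of indices, so the corresponding unions are also negligible. Take $s_0$ and $\eta$ from Proposition \ref{window}, and use the notation of Section \ref{lin} with $\delta=\rho^{16}$.

Fix $R_0\geq1$ such that $B(0,R_0/2)$ contains all the balls $B(x_i,t_i)$. Put $B_i=B(x_i,t_i-s_0)$. For a unit vector $\theta$, define the affine functions
$$\ell_{j,\theta}(y)=t_j-s_0-\theta\cdot(y-x_j),\qquad\chi_{j,\theta}=1-\ell_{j,\theta}/R_0 .$$
Then $0\leq\chi_{j,\theta}\leq2$ on every $B_i$, and $\chi_{j,\theta}\leq1$ on $B_j$. For $y\in B_j$ we also have
$$|y-x_j-(t_j-s_0)\theta|^2\leq2T\ell_{j,\theta}(y).$$
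By this inequality, (\ref{sep}) and the continuity of $\beta$, there are $\ell_0,\beta_0,\varphi_0\in(0,1)$ such that, for $m$ large and $|\theta-e_j|\leq\varphi_0$:
\begin{itemize}
\item[(i)] $\ell_{j,\theta}\geq\ell_0$ on $B_i$ for $i>j$;
\item[(ii)] on $B_j\cap\{\ell_{j,\theta}\leq\ell_0\}$, the function $\beta$ has constant sign and $|\beta|\geq\beta_0$.
\end{itemize}
If $d\geq2$, let $J_j$ consist of $m^{10}$ equally spaced points on an arc of a great circle that has length $\varphi_0$ and starts at $e_j$. If $d=1$, let $J_j=\{e_j\}$.

Set $c_0=\ell_0/(2R_0)$, fix an integer $A\geq6k/c_0$, and let $n_j=A^{k-j}n$. For $\theta\in J_j$, define
$$G_{j,\theta}=\chi_{j,\theta}^{\,n_j}\,Q_{N,n}(\chi_{j,\theta}).$$
By Lemma \ref{cheb} and (i),
\begin{equation}\label{Gb}
|G_{j,\theta}|\leq12^{n_j}\text{ on every }B_i,\qquad|G_{j,\theta}|\leq e^{-2c_0n_j}\text{ on }B_i\text{ for }i>j .
\end{equation}
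The degree of $G_{j,\theta}$ is at most $2n_j$. Since $[\chi_{j,\theta}]\leq4$, we have $[G_{j,\theta}]\leq48^{n_j}\le 7^{2n_j}$. Lemma \ref{cm}, with $2n_j$ in place of $n$, provides $h_{j,\theta}$ and $\phi_{j,\theta}$. We differentiate in the directions
$$H_{j,\theta}=(\delta\eta)^{-1}{\bf 1}_I\,h_{j,\theta}\in\cH_T,\qquad\text{which satisfy}\quad\|H_{j,\theta}\|_{\cH_T}\leq\rho^{-C}.$$
By Proposition \ref{known} and the uniqueness in Lemma \ref{basic},
$$a_{ij}(\theta):=\langle Du(z_i),H_{j,\theta}\rangle_{\cH_T}=V[\eta^{-1}\sigma(u)\phi_{j,\theta}](z_i).$$
When polynomials appear inside $V[\cdot]$, they are understood to be cut off outside $B(0,R_0)$. By (\ref{mom}), the values at the $z_i$ do not depend on the cut-off.\\

{\it Step 2: upper bounds.} We have
$$a_{ij}(\theta)-V[\beta G_{j,\theta}](z_i)=V[(\eta^{-1}\sigma(u)-\beta)\phi_{j,\theta}](z_i)+V[\beta(\phi_{j,\theta}-G_{j,\theta})](z_i).$$
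By (\ref{mom}) and Proposition \ref{window}, the first term on the right has $L^p$ norm at most $C_p\,\rho\,13^{n_j}$. As $e^{Cn}=\rho^{-o(1)}$, it exceeds $e^{-n_j}/2$ in modulus only on a negligible event.

To the second term, whose source is bounded by $e^{-2n_j}$, and to $V[\beta G_{j,\theta}](z_i)$, we apply (\ref{tail}) with $a=n^{2/3}$. The resulting probability $\exp(-cn^{4/3})$ is negligible. In view of (\ref{Gb}), outside a negligible event we have, for all $i,j$ and $\theta\in J_j$,
\begin{gather}
|a_{ij}(\theta)-V[\beta G_{j,\theta}](z_i)|\leq e^{-n_j},\label{repl}\\
|a_{ij}(\theta)|\leq e^{3n_j},\qquad|a_{ij}(\theta)|\leq e^{-c_0n_j}\ \text{ if }i>j .\label{off}
\end{gather}

{\it Step 3: the diagonal entries.} Fix $j$. We claim that, outside a negligible event,
\begin{equation}\label{diag}
\max_{\theta\in J_j}|a_{jj}(\theta)|\geq c/N .
\end{equation}
Write $\beta G_{j,\theta}=X_\theta+X_\theta'$, where $X_\theta=\beta\chi_{j,\theta}^{N+n_j}$. Put $\lambda=N/R_0$ and $\lambda'=n/R_0$. Since $n^2/N=m^8$, Lemma \ref{cheb} shows that on $B_j$
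$$|X_\theta|\leq e^{-\lambda\ell_{j,\theta}},\qquad|X_\theta'|\leq2e^{-m^8/2}e^{-\lambda'\ell_{j,\theta}} .$$

We first dispose of $X'_\theta$. By Lemma \ref{sums}, the average over $\theta\in J_j$ of
$$\int_0^Te^{-m^7r}\,\Theta_{\lambda',\{\theta\}}(r)\,dr$$
is at most $Cm^{-13}$. So there is a deterministic set $J\subset J_j$, of cardinality $M\geq|J_j|/2$, on which this integral is at most $2Cm^{-13}$. For each $\theta\in J$, apply Proposition \ref{product} to the single function $\frac12e^{m^8/2}X'_\theta$, with $z_*=z_j$ and the parameters $\lambda'$, $q=m^{12}$, $L=m^7$, $\kappa=1$. Condition (\ref{small}) holds for large $m$. The error $2\lambda'|V-Z|(z_j)$ for this function exceeds $e^{m^8/4}$ with probability at most
$$\big(\sqrt2\,e^{m^7T/2-m^8/4}\big)^{m^{12}}\leq e^{-m^{20}/5}.$$
Hence, outside a negligible event,
\begin{equation}\label{err}
|V[X'_\theta](z_j)|\leq e^{-m^8/4}\quad\text{for all }\theta\in J .
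\end{equation}

We turn to $X_\theta$. Since $N\delta\to0$ and $n_j=o(N)$, (\ref{lap}) gives, uniformly in $s\in I$ and $\theta$,
$$\int\chi_{j,\theta}^{N+n_j}(y)\,\Gamma(t_j-s,x_j-dy)=\frac12\int_{s-s_0}^{2t_j-s-s_0}\Big(1-\frac r{R_0}\Big)^{N+n_j}dr=\frac{1+o(1)}{2\lambda}.$$
The region $\{\ell_{j,\theta}>\ell_0\}$ contributes at most $Te^{-\lambda\ell_0}$ to this integral. By (ii), for large $m$,
\begin{equation}\label{free}
2\lambda|Z[X_\theta](z_j)|\geq\beta_0/2 .
\end{equation}
Now apply Proposition \ref{product} to the whole family $(X_\theta)_{\theta\in J}$, with the parameters
$$\lambda,\qquad q=m^{39/2}/M,\qquad L=M,\qquad\kappa=\tfrac14\beta_0e^{-2-T/2}.$$
If $d\geq2$, then $m^{10}/2\leq M\leq m^{10}$, and Lemma \ref{sums} bounds the left-hand side of (\ref{small}) by
$$Cq\Big(\frac1M+\frac{M^2\log\lambda}\lambda\Big)+\frac1\lambda\leq Cm^{-1/2}\log m .$$
If $d=1$, then $M=1$ and the bound is $Cq/\lambda\leq Cm^{-21/2}$. So (\ref{small}) holds for large $m$, and Chebyshev's inequality yields
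$$P\Big(2\lambda|(V[X_\theta]-Z[X_\theta])(z_j)|>\frac{\beta_0}4\ \text{ for all }\theta\in J\Big)\leq(2e^{-4M})^{q/2}\leq e^{-m^{39/2}} .$$
By (\ref{free}), outside a negligible event some $\theta\in J$ satisfies $|V[X_\theta](z_j)|\geq\beta_0/(8\lambda)$. Together with (\ref{repl}) and (\ref{err}), this proves (\ref{diag}).\\

{\it Step 4: the determinant.} Fix an outcome for which (\ref{off}) and (\ref{diag}) hold for all indices. Choose $\theta_j\in J_j$ attaining the maximum in (\ref{diag}), and write $a_{ij}=a_{ij}(\theta_j)$.

Let $\pi$ be a permutation other than the identity, and let $j$ be the smallest index that it moves. Then $\pi(j)>j$, so by the choice of $A$,
$$\prod_{l=1}^k\frac{|a_{\pi(l)l}|}{|a_{ll}|}\leq(CN)^ke^{-c_0n_j+3kn_{j+1}}\leq(CN)^ke^{-c_0n/2}.$$
This tends to zero. Hence $|\det(a_{ij})|\geq\frac12\prod_l|a_{ll}|\geq cN^{-k}$ for large $m$. The Cauchy--Schwarz inequality for exterior products and Hadamard's inequality give
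$$\det(a_{ij})^2\leq\det\gamma_F\,\prod_{j=1}^k\|H_{j,\theta_j}\|_{\cH_T}^2 .$$
So there is a constant $C_1$ such that, for every $p$ and all large $m$,
$$P(\det\gamma_F<\rho^{C_1})\leq C_p\,\rho^p .$$
The ratio of consecutive values of $\log\rho$ tends to $1$ as $m\to\infty$. It follows that $P(\det\gamma_F<\varepsilon)=O(\varepsilon^p)$ as $\varepsilon\to0$, for every $p$. Thus $(\det\gamma_F)^{-1}$ has all moments. Proposition \ref{known} and the criterion that follows it complete the proof. \qed

\begin{remark}\label{remB}\rm
Hypothesis B cannot be dropped from Theorem \ref{main}. Take $\mu=\delta_0$, so that the noise does not depend on $x$. For constant data, $u(t,x)$ does not depend on $x$ either, so the conclusion fails under (b) for $k=2$. For $\sigma(z)=z$, $b=0$, $v_0=0$ and $u_0(x)=\sin(e\cdot x)$ with $|e|=1$, the solution is odd in $x$. Then $u(1,0)=0$, although (a) holds with $e_1=e$.

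We do not know whether Hypothesis B is needed under (b) when $k=1$. Under (\ref{ell}) it is enough that $\mu\neq0$, by \cite{NQ}.
\end{remark}

\begin{remark}\rm
If $d=1$, the separation condition cannot be dropped. Take space-time white noise, $b=0$, $u_0=0$, $v_0=1$ and $\sigma=\varepsilon\sigma_0$, where $\sigma_0$ is smooth, supported in $[-1,1]$, and $\sigma_0(0)\neq0$. Then $t_0=0$. Let $S$ be the square with vertices $(2,0)$, $(3,\pm1)$ and $(4,0)$. By (\ref{mild}),
$$u(4,0)+u(2,0)-u(3,1)-u(3,-1)=\frac12\iint_S\sigma(u)\,dW .$$
The field $u(t,x)-t$ vanishes at $t=0$, and its increment between $z$ and $z'$ has $L^p$ norm at most $C_p\,\varepsilon|z-z'|^{1/2}$. By Kolmogorov's criterion, for small $\varepsilon$ the event that $u>1$ on $S$ has positive probability. The integral vanishes on this event, so the four values have no joint density.
\end{remark}

\end{document}
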